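\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\X}{\mathcal X}
\newcommand{\Hflat}{\mathcal H_{\mathrm{flat}}}
\newcommand{\T}{\mathsf T}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\Sh}{\mathsf{Sh}}
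\newcommand{\Syn}{\mathsf{Syn}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Topoi}{\mathsf{Topoi}}
\newcommand{\WRInj}{\mathsf{WRInj}}
\newcommand{\lex}{\mathsf{lex}}
\newcommand{\LEX}{\mathsf{LEX}}
\newcommand{\ran}{\mathsf{ran}}
\DeclareMathOperator*{\colim}{colim}

\title{Coherent logic through one flat morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Liberti and Ye attach to each class of geometric morphisms a lax-idempotent relative pseudomonad on finitely complete categories, and show that the flat morphisms produce the free pretopos. We give a short proof of this theorem that uses no points, no ultrafilters and no completeness theorem. The one substantial step is that an object preserving right Kan extensions along flat morphisms is compact, and we read it off a restricted Yoneda embedding. We also reprove the description of the algebras and the Diaconescu theorem for their classifying topoi.
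\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Landscape}
A fragment of geometric logic can be recognised by the operations available on its models. Di Liberti and Ye \cite{DLY25}, building on \cite{DL22}, turn this into a definition. For them a \emph{logic} is a class $\Hc$ of geometric morphisms, and it determines:
\begin{itemize}
\item[$\star$] the topoi $\X$ that admit right Kan extensions along $\Hc$;
\item[$\star$] the \emph{syntactic category} $\Syn^\Hc(\X)$ of objects that preserve these extensions;
\item[$\star$] a \emph{doctrine} $\T^\Hc\Cc=\Syn^\Hc(\Psh(\Cc))$, whose algebras have classifying topoi.
\end{itemize}
The decisive test is that the class $\Hflat$ of flat morphisms gives back coherent logic. The difficulty lies in showing that the syntactic category of a coherent topos contains nothing but coherent objects.

In \cite[Prop.~6.3.1]{DLY25} this is done by restricting to the class $\Hc_\beta$ of maps $\Set^I\to\Sh(\beta I)$, translating Kan extensions into ultraproducts, and quoting Makkai's duality \cite{Mak87}. Di Liberti, Tarantino and Ye \cite{DTY26a} have since removed the dependence on \cite{Mak87}. They reformulate conceptual completeness through an adjunction between syntactic categories and classifying topoi, and establish it already for $\Hc_\beta$, where they show it to be equivalent to Makkai's theorem. So one treatment quotes a definability theorem for ultraproducts, and the other proves one.

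\subsection*{Contribution}
We show that no such theorem is needed for $\Hflat$. Given an object $X$ of a topos, view the topos inside sheaves on a small category containing $X$, keeping only the \emph{finite} covers. This is a flat morphism. If $X$ preserves the Kan extension of the identity along it, then every cover of $X$ is still a cover there, so $X$ is compact. This argument (\ref{constr:flat}--\ref{lem:compact}) replaces all the model theory. With textbook facts about sheaves, it gives the main theorem of \cite{DLY25}.

\begin{thm*}[\ref{thm:monad}, \ref{thm:coherent}, \ref{thm:free} and \ref{thm:algebras}]
For any class $\Hc$, the assignment $\T^\Hc$ is a lax-idempotent relative pseudomonad over $\lex\hookrightarrow\LEX$. For $\Hc=\Hflat$:
\begin{enumerate}
\item the syntactic category of a coherent topos consists of its coherent objects;
\item $\T^\Hc\Cc$ is the free pretopos on the lex category $\Cc$;
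\item the algebras, small or large, are the pretopoi, and their morphisms are the pretopos functors.
\end{enumerate}
\end{thm*}

The companion theorem of \cite{DLY25} already has a short proof there. We include one, so that both headline results are covered without using any lemma of that paper.

\begin{thm*}[\ref{thm:diaconescu}]
A Morita-small $\T^\Hc$-algebra $\A$ has a classifying topos $\Cl(\A)$, pseudofunctorial in $\A$, with a pseudonatural equivalence
\[ \Topoi(\E,\Cl(\A))\simeq\Alg(\T^\Hc)(\A,\E). \]
\end{thm*}

\subsection*{Results and structure of the paper}
Section~\ref{sec:doctrine} expresses preservation of a Kan extension as invertibility of one natural map. The pseudomonad follows at once, without the presheaves on $\T^\Hc\Cc$ used in \cite[\S5.2]{DLY25}. Section~\ref{sec:flat} contains the compactness argument and identifies the free pretopos. Neither section mentions algebras or classifying topoi, which are treated in Section~\ref{sec:algebras}. Section~\ref{sec:encore} records a by-product and delimits the method.

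\subsection*{Notations and preliminary definitions}
We assume the axiom of choice. Categories are locally small, and small means essentially small. The $2$-cells of $\Topoi$ are natural transformations between inverse images. We write $\LEX$ for the $2$-category of finitely complete (\emph{lex}) categories and $\lex$ for the small ones. Objects are identified with their representable presheaves.

\begin{defn*}[Sites]
All sites $(\Cc,J)$ have $\Cc$ lex, and are small unless stated otherwise. We write $\ell:\Cc\to\Sh(\Cc,J)$ for the sheafified Yoneda embedding. A \emph{model} in a topos $\E$ is a lex functor $\Cc\to\E$ sending covers to epimorphic families. It suffices to check this on families generating $J$.
\end{defn*}

\begin{defn*}[Coherence]
A topos is \emph{coherent} if it has a site whose topology is generated by finite families. An object $X$ is \emph{compact} if every epimorphic family into $X$ has a finite epimorphic subfamily. It is \emph{coherent} if, in addition, $K\times_XK'$ is compact for all $K\to X\leftarrow K'$ with $K,K'$ compact.
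\end{defn*}

\begin{defn*}[Flatness]
A \emph{pretopos functor} is a lex functor between pretopoi that preserves finite coproducts and epimorphisms or, equivalently, finite epimorphic families. It then preserves the \emph{pretopos operations}: finite limits, finite coproducts, images, and quotients of equivalence relations. A geometric morphism $f$ is \emph{flat} if $f_*$ is a pretopos functor.
\end{defn*}

Besides elementary exactness properties of sheaves, we use three standard facts; see \cite[VII]{MM92} and \cite[A1, A2.1, D3]{Joh02} for background.
\begin{enumerate}
\item[(F1)] The functor $x\mapsto x^*\ell$ is an equivalence $\Topoi(\E,\Sh(\Cc,J))\simeq\Mod(\Cc,\E)$. In particular, a lex $F:\Cc\to\E$ extends to a lex cocontinuous functor $\widehat F:\Psh(\Cc)\to\E$, with $\widehat FX=\colim_{c\to X}Fc$. The object classifier satisfies $\Topoi(\E,\Set[\mathbb O])\simeq\E$.
\item[(F2)] For a small pretopos $\Pc$, with finite epimorphic families as covers, $\ell:\Pc\to\Sh(\Pc)$ is a fully faithful pretopos functor.
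\item[(F3)] A full reflective subcategory of a pretopos, with lex reflector, is a pretopos.
\end{enumerate}

\subsection*{Acknowledgments}
The framework and the two theorems are due to Di Liberti and Ye. The computation in Lemma~\ref{lem:recognition} comes from \cite{Joh81,DL22}. Construction~\ref{constr:flat} is modelled on the flat embedding of a locale into its locale of ideals, part of a theory due to Joyal \cite[III.1.11]{Joh82}. For $\Set$ and countable sets it gives Lawvere's bornological topos (see \cite{EL02}). Passing from compactness to coherence through fibre products is a familiar step, used for instance in \cite[\S2.3]{Lur18}. The description of the free pretopos as a closure of the representables, and the view of algebra structures as colimits, belong to the theory of lex colimits \cite{GL12}. The union in the proof of Theorem~\ref{thm:algebras} is the globalisation of \cite[\S1.2]{DTY26b}.

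\section{Logic and doctrine, by transposition}\label{sec:doctrine}

In this section we recall the definitions and reduce them to the adjunction $f^*\dashv f_*$.

\subsection{Kan extensions and direct images}
Given geometric morphisms $f:\E\to\F$ and $x:\E\to\X$, consider the category of pairs $(r,\epsilon)$ with $r:\F\to\X$ and $\epsilon:rf\Rightarrow x$. A \emph{right Kan extension} $\ran_fx$ is a terminal pair. For any pair, $\epsilon:f^*r^*\Rightarrow x^*$ has a transpose
\[ \theta:r^*\Longrightarrow f_*x^*, \]
which we call its \emph{comparison}.

\begin{defn}[Syntactic category, \cite{DLY25}]
Let $\Hc$ be a class of geometric morphisms. The objects of $\WRInj(\Hc)$ are the topoi $\X$ for which $\ran_fx$ exists for all $f\in\Hc$ and all $x$. Its morphisms are the geometric morphisms preserving these extensions. For such an $\X$, the full subcategory $\Syn^\Hc(\X)\subseteq\X$ consists of the objects whose classifying map $\X\to\Set[\mathbb O]$ preserves these extensions.
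\end{defn}

Call a site \emph{$\Hc$-stable} if $f_*$ sends its models to models for every $f\in\Hc$. A site with the trivial topology is stable for every $\Hc$. A site whose topology is generated by finite families is $\Hflat$-stable.

\begin{lem}\label{lem:recognition}
If $(\Cc,J)$ is $\Hc$-stable, then $\Sh(\Cc,J)\in\WRInj(\Hc)$. A pair $(r,\epsilon)$ is a right Kan extension along $f\in\Hc$ iff $\theta_{\ell c}$ is invertible for all $c\in\Cc$.
\end{lem}
\begin{proof}
By (F1) and $f^*\dashv f_*$, the assignment $(r,\epsilon)\mapsto(r^*\ell,\theta\ell)$ is an equivalence from the category of pairs to the slice $\Mod(\Cc,\F)/f_*x^*\ell$. The terminal objects of a slice are the isomorphisms.
\end{proof}

\begin{lem}\label{lem:syn}
Let $\X\in\WRInj(\Hc)$, and let $(\Cc,J)$ be $\Hc$-stable.
\begin{enumerate}
\item An object $X$ lies in $\Syn^\Hc(\X)$ iff $\theta_X$ is invertible for every right Kan extension into $\X$ along a member of $\Hc$.
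\item $\Syn^\Hc(\X)$ is closed under finite limits. If $\Hc=\Hflat$, it is closed under all pretopos operations.
\item A morphism $g:\X\to\Sh(\Cc,J)$ lies in $\WRInj(\Hc)$ iff $g^*\ell c\in\Syn^\Hc(\X)$ for all $c$. In that case $g^*$ restricts to the syntactic categories.
\end{enumerate}
In particular, taking $g=1$, each $\ell c$ lies in $\Syn^\Hc(\Sh(\Cc,J))$.
\end{lem}
\begin{proof}
(1) As in the previous proof, the category of pairs for $f$ and $Xx:\E\to\Set[\mathbb O]$ is $\F/f_*x^*X$. The pair $(Xr,X\epsilon)$ corresponds to $\theta_X$.

(2) Both $r^*$ and $f_*x^*$ preserve the operations in question, and $\theta$ is natural.

(3) The comparison of $(gr,g\epsilon)$ is $\theta g^*$, so Lemma~\ref{lem:recognition} and (1) give the equivalence. The second claim holds because morphisms preserving Kan extensions compose.
\end{proof}

\subsection{The doctrine of a logic}
Put $\T\Cc=\T^\Hc\Cc=\Syn^\Hc(\Psh(\Cc))$ for $\Cc\in\lex$. By Lemma~\ref{lem:syn} this is a lex category, and the Yoneda embedding restricts to a lex functor $\eta:\Cc\to\T\Cc$.

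We use the presentation of lax-idempotent relative pseudomonads by Kan extensions \cite[\S5]{FGHW18}. It requires each lex $F:\Cc\to\T\D$ to have a left Kan extension $\widetilde F$ along $\eta$ in $\LEX$, with invertible unit. Further, the identity must be the extension of $\eta$, and each $\widetilde G$ must preserve these extensions.

\begin{defn}
A functor $G:\T\Cc\to\A$ is \emph{pointwise} if, for each $X\in\T\Cc$, the cocone $(Gs:Gc\to GX)_{s:c\to X}$ on the category of elements of $X$ is a colimit.
\end{defn}

By the colimit formula, a pointwise $G$ is the left Kan extension of $G\eta$ along $\eta$ among all functors. If $G$ is lex, it is therefore also the extension in $\LEX$.

\begin{thm}\label{thm:monad}
$\T^\Hc$ is a lax-idempotent relative pseudomonad over $\lex\hookrightarrow\LEX$, whose unit and extensions are restricted from those of $\Psh$.
\end{thm}
\begin{proof}
For a lex $F:\Cc\to\T\D$, the functor $\widehat F:\Psh(\Cc)\to\Psh(\D)$ is an inverse image. By Lemma~\ref{lem:syn}(3) it restricts to $\widetilde F:\T\Cc\to\T\D$, and $\widetilde F\eta\cong F$. The functors $\widetilde F$, $1$ and $\widetilde G\widetilde F$ are restrictions of cocontinuous functors, hence pointwise. This gives the three requirements.
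\end{proof}

\section{One flat morphism is enough}\label{sec:flat}

We now turn to coherent logic. In this section $\Syn$ and $\T$ refer to $\Hflat$.

\subsection{Forgetting the infinite covers}

\begin{constr}[The test morphism]\label{constr:flat}
Let $\X=\Sh(\Cc,J)$ be any topos, with sheafification $a:\Psh(\Cc)\to\X$. Let $\kappa$ be an infinite cardinal at least the number of arrows of $\Cc$. The presheaves with at most $\kappa$ elements form a small full subcategory $\D\subseteq\Psh(\Cc)$, closed under finite limits.

Declare a family in $\D$ to be a cover if it is \emph{finite} and $a$ sends it to an epimorphic family. Since $a$ is lex, this is a pretopology and $a:\D\to\X$ is a model. By (F1) we get a geometric morphism
\[ f:\X\to\Sh(\D),\qquad (f_*A)(d)=\X(ad,A)=\Psh(\Cc)(d,A). \]
\end{constr}

\begin{prop}\label{prop:flat}
The morphism $f$ is flat.
\end{prop}
\begin{proof}
Let $(A_k\to A)_k$ be a finite, possibly empty, epimorphic family in $\X$. We must lift a section $s:d\to A$ of $f_*A$ locally. For each element in the image of the presheaf map $d\times_AA_k\to d$, choose a preimage, and let $d_k\subseteq d\times_AA_k$ be the subpresheaf these generate. Then $d_k\in\D$, and $d_k$ has the same image in $d$ as $d\times_AA_k$. The sheaves $ad\times_AA_k$ cover $ad$, so $(d_k\to d)_k$ is a cover. Over $d_k$, the section $s$ lifts to $A_k$.
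\end{proof}

\subsection{Syntactic objects are coherent}

\begin{lem}[Compactness]\label{lem:compact}
If $\X\in\WRInj(\Hflat)$, then every $X\in\Syn(\X)$ is compact.
\end{lem}
\begin{proof}
Perform Construction~\ref{constr:flat} with $\kappa$ so large that $X\in\D$, and let $r=\ran_f1_\X$. For an epimorphic family $(A_i\to X)_i$, consider the naturality squares
\[\begin{tikzcd}
r^*A_i \ar[r] \ar[d,"\theta"'] & r^*X \ar[d,"\theta","\cong"'] \\
f_*A_i \ar[r] & f_*X.
\end{tikzcd}\]
The upper family is epimorphic, hence so is the lower one. Thus the section $1_X\in(f_*X)(X)$ lifts locally: there is a finite cover $(d_k\to X)_k$ whose members factor through maps $A_{i_k}\to X$. These finitely many maps are jointly epimorphic.
\end{proof}

\begin{thm}\label{thm:coherent}
Let $\X=\Sh(\Cc,J)$, with $J$ generated by finite families. Then $\X\in\WRInj(\Hflat)$, and the following are equivalent for $X\in\X$:
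\begin{enumerate}
\item $X\in\Syn(\X)$;
\item $X$ is coherent;
\item $X$ lies in the closure of the objects $\ell c$ under the pretopos operations.
\end{enumerate}
\end{thm}
\begin{proof}
The first claim is Lemma~\ref{lem:recognition}, and (3) $\Rightarrow$ (1) is Lemma~\ref{lem:syn}. Below, $S$ and $S'$ denote finite coproducts of objects $\ell c$. They lie in $\Syn(\X)$ and so are compact. Every compact object is a quotient of such a coproduct.

(1) $\Rightarrow$ (2). The object $X$ is compact by Lemma~\ref{lem:compact}. Given compact $K,K'$ over $X$, choose $S\twoheadrightarrow K$ and $S'\twoheadrightarrow K'$. Then $S\times_XS'$ lies in $\Syn(\X)$, so it is compact, and so is its quotient $K\times_XK'$.

(2) $\Rightarrow$ (3). Choose $S\twoheadrightarrow X$ and then $S'\twoheadrightarrow R=S\times_XS$. The equivalence relation $R$ is the image of $S'\to S\times S$, and $X=S/R$.
\end{proof}

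\begin{cor}[Conceptual completeness]
A geometric morphism between coherent topoi lies in $\WRInj(\Hflat)$ iff its inverse image preserves coherent objects.
\end{cor}
\begin{proof}
Combine Theorem~\ref{thm:coherent} with Lemma~\ref{lem:syn}(3).
\end{proof}

\subsection{The free pretopos}
By Theorem~\ref{thm:coherent}, $\T\Cc$ is the closure of $\Cc$ in $\Psh(\Cc)$ under the pretopos operations. So it is a small pretopos, and only its universal property remains.

\begin{thm}\label{thm:free}
For any pretopos $\Pc$, every pretopos functor $\T\Cc\to\Pc$ is pointwise, and restriction along $\eta$ is an equivalence from such functors to $\LEX(\Cc,\Pc)$.
\end{thm}
\begin{proof}
Any set of objects of $\Pc$ lies in a small full subcategory closed under the pretopos operations, so we may assume $\Pc$ small. By (F2), regard $\Pc$ as a full subcategory of $\Sh(\Pc)$ closed under these operations.

For a lex $F:\Cc\to\Pc$, the functor $\widehat F:\Psh(\Cc)\to\Sh(\Pc)$ preserves the operations and sends $\Cc$ into $\Pc$. It therefore restricts to a pretopos functor $\T\Cc\to\Pc$ extending $F$.

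For a pretopos functor $G:\T\Cc\to\Pc$, the canonical maps $\widehat{G\eta}(X)\to GX$ form a transformation between pretopos functors. It is invertible on $\Cc$, hence on $\T\Cc$. So $G$ is pointwise. It is then the left Kan extension of $G\eta$, which shows that restriction is fully faithful.
\end{proof}

\section{Algebras and Diaconescu}\label{sec:algebras}

This section is formal. We return to an arbitrary class $\Hc$ and write $\T=\T^\Hc$.

\subsection{Algebra structures are colimits}

\begin{defn}[Algebras, {\cite[\S5.3]{DLY25}}]
A lex category $\A$ is an \emph{algebra} if each lex $F:\Cc\to\A$ with $\Cc$ small has a left Kan extension $\overline F$ along $\eta$ in $\LEX$, with invertible unit, and $\overline F$ preserves the extensions $\widetilde G$ of lex functors $G:\D\to\T\Cc$. The last condition reads $\overline F\widetilde G\cong\overline{\overline FG}$. The $2$-category $\Alg(\T)$ has these objects, the lex functors preserving the extensions $\overline F$, and all natural transformations.
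\end{defn}

A topos is an algebra, with $\overline F$ the restriction of $\widehat F$, and inverse images are algebra morphisms. Indeed, all the functors to be checked are restrictions of cocontinuous ones, hence pointwise. The next lemma lets us treat small and large algebras together.

\begin{lem}\label{lem:pointwise}
In any algebra $\A$, each $\overline F$ is pointwise. Hence a lex functor $H$ between algebras is a morphism iff every $H\overline F$ is pointwise.
\end{lem}
\begin{proof}
For $K$ in $\lex$ write $K_!=\widetilde{\eta K}$, so that $\overline{iK}\cong\overline{i}K_!$ for any composable lex functor $i$ into $\A$. Fix $X\in\T\Cc$, and let $s$ range over the elements $c\to X$.

Choose a small full lex subcategory $\D\subseteq\T\Cc$ containing $\Cc$ and $X$, with inclusions $j:\Cc\to\D$ and $G:\D\to\T\Cc$. The maps $s$ form a cocone in $\D$, which induces $\nu:j_!X\to\eta_\D X$. Now $\widetilde G\nu$ is the isomorphism $\colim_sc\to X$. Hence $\overline{\overline FG}\cong\overline F\widetilde G$ inverts $\nu$.

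Let $i:\B\hookrightarrow\A$ be any small full lex subcategory containing $\overline F(\D)$. Write $\overline FG=iK$ and put $Y=(Kj)_!X=\colim_s\eta(Fc)$. Then $\overline iY\cong\overline FX$, and $\overline i$ sends the coprojections to the maps $\overline Fs$. A cocone on $(Fc)_s$ with vertex $b\in\B$ is a map $\varphi:Y\to\eta b$, and $\overline i\varphi$ factors it through $(\overline Fs)_s$. As $\B$ may be chosen to contain any given $b$, every cocone factors.

For uniqueness, the cocone $(\overline Fs)_s$ itself corresponds to $u=K_!\nu$, and $\overline iu$ is invertible because $\overline{iK}$ inverts $\nu$. Suppose $h,h':\overline FX\to b$ agree on this cocone, and choose $\B$ to contain their equaliser $m$. Then $u$ factors through $\eta m$, so the isomorphism $\overline iu$ factors through $m$. Thus $m$ is invertible and $h=h'$.
\end{proof}

\begin{thm}\label{thm:algebras}
$\Alg(\T^{\Hflat})$ is the $2$-category of pretopoi, pretopos functors and natural transformations.
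\end{thm}
\begin{proof}
For a pretopos, let $\overline F$ be the pretopos functor extending $F$, given by Theorem~\ref{thm:free}. Then $\overline F\widetilde G$ is a pretopos functor, and so is $H\overline F$ for any pretopos functor $H$. All of these are pointwise. Hence pretopoi are algebras and pretopos functors are morphisms.

Conversely, let $\A$ be an algebra and $i:\B\hookrightarrow\A$ a small full lex subcategory. Left Kan extension along $i$ embeds $\T\B$ fully in the presheaves on $\A$. It preserves the pretopos operations, by (F1) applied to each $\A(b,i-)$. The directed union of these images is thus a pretopos containing $\A$. By Lemma~\ref{lem:pointwise}, maps from $X\in\T\B$ to $b\in\A$ in this union correspond to maps $\overline iX\to b$. So $\A$ is reflective, and the reflector is lex because it restricts to $\overline i$ on each $\T\B$. By (F3), $\A$ is a pretopos.

Finally, let $H$ be an algebra morphism out of $\A$, and $(b_k\to b)_k$ a finite epimorphic family. Choose $\B$ containing it, and let $U\subseteq\eta b$ be the union of the images of the $\eta b_k$ in $\T\B$. Both $\overline i$ and $H\overline i\cong\overline{Hi}$ are pretopos functors. The first fact gives $\overline iU\cong b$, and the second shows that the $Hb_k$ cover $H\overline iU\cong Hb$. So $H$ is a pretopos functor.
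\end{proof}

\subsection{Classifying topoi}

\begin{constr}[The site of an algebra]
For a possibly large algebra $\A$, let $J_\A$ be the topology generated by the families
\[ (\overline Fs:Fc\to\overline FX)_{s:c\to X}, \]
where $\Cc$ is small, $F:\Cc\to\A$ is lex and $X\in\T\Cc$. Algebra morphisms preserve these families, so $\A\mapsto(\A,J_\A)$ is a $2$-functor. For $s:c\to X$ and $t:d\to X$, the presheaf $c\times_Xd$ lies in $\T\Cc$, and
\begin{equation}\tag{$*$}
Fc\times_{\overline FX}Fd\cong\overline F(c\times_Xd).
\end{equation}
This pullback is therefore covered by a generating family of objects $Fe$, indexed by the spans $c\leftarrow e\to d$ that commute over $X$.
\end{constr}

\begin{rem}[The same topology]
In \cite[\S5.3]{DLY25} one takes the least topology for which all the maps $\colim_s\A(-,Fc)\to\A(-,\overline FX)$ are local isomorphisms. Our generating families cover exactly when these maps are locally surjective, and $(*)$ then makes them locally injective. So the two topologies agree.
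\end{rem}

The algebra $\A$ is \emph{Morita-small} if $(\A,J_\A)$ is Morita equivalent to a small site, that is, if the two have pseudonaturally equivalent categories of models in topoi. Let $\Cl(\A)$ be the topos of sheaves on that site. For small $\A$ it is $\Sh(\A,J_\A)$.

\begin{thm}[Diaconescu]\label{thm:diaconescu}
The models of $(\A,J_\A)$ in a topos $\E$ are exactly the algebra morphisms $\A\to\E$. Consequently, for Morita-small $\A$,
\[ \Topoi(\E,\Cl(\A))\simeq\Alg(\T)(\A,\E). \]
Thus $\Cl$ is a left pseudoadjoint of $\Topoi^{\mathrm{op}}\to\Alg(\T)$, relative to the inclusion of the Morita-small (or the small) algebras.
\end{thm}
\begin{proof}
An algebra morphism sends each generating family to a colimit cocone, by Lemma~\ref{lem:pointwise}, so it is a model.

Let $M$ be a model, and take a cocone on $(MFc)_{s:c\to X}$. Its legs at $s$ and $t$ agree on $MFe$ for every span $c\leftarrow e\to d$ over $X$. By $(*)$ they agree on $MFc\times_{M\overline FX}MFd$. Epimorphic families in a topos are effective, so the cocone factors uniquely through $M\overline FX$. Hence $M\overline F$ is pointwise and $M$ is a morphism.

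The equivalence now follows from (F1), pseudonaturally in $\E$. Being a representation of $\Alg(\T)(\A,-)$, it makes $\Cl$ pseudofunctorial and is pseudonatural in $\A$ as well.
\end{proof}

\section{Encore}\label{sec:encore}

\subsection{Every topos embeds flatly in a coherent one}
In Construction~\ref{constr:flat} the topos $\Sh(\D)$ is coherent. The category $\D$ contains the representables, so it is dense in $\Psh(\Cc)$ and $f_*$ is fully faithful. Hence every topos has a flat embedding into a coherent topos, a point left open in \cite[\S1.3]{DL22}. Extending the identity along $f$ shows that any topos injective with respect to flat embeddings is a retract of a coherent topos.

\subsection{The scope of the method}
The proof is short because it uses a flat morphism outside $\Hc_\beta$. For the same reason it does not reprove Makkai's theorem, or the corresponding result on $\Hc_\beta$ in \cite{DTY26a}. Those concern set-valued models, and the theorems above need neither. Our comparison with \cite{DTY26a} rests on the results and strategy announced there; we have not collated our argument with its Section~3 line by line.

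\begin{thebibliography}{FGHW18}

\bibitem[DL22]{DL22} I.~Di Liberti, \emph{The geometry of coherent topoi and ultrastructures}, arXiv:2211.03104.

\bibitem[DLY25]{DLY25} I.~Di Liberti and L.~Ye, \emph{Logic and concepts in the 2-category of topoi}, arXiv:2504.16690.

\bibitem[DTY26a]{DTY26a} I.~Di Liberti, U.~Tarantino and L.~Ye, \emph{Conceptual completeness for subgeometric logics}, arXiv:2607.02250.

\bibitem[DTY26b]{DTY26b} I.~Di Liberti, U.~Tarantino and L.~Ye, \emph{Logics vs doctrines, a mirror symmetry}, arXiv:2610.29771.

\bibitem[EL02]{EL02} L.~Espa\~nol and L.~Lamb\'an, \emph{On bornologies, locales and toposes of $M$-sets}, J. Pure Appl. Algebra 176 (2002), 113--125.

\bibitem[FGHW18]{FGHW18} M.~Fiore, N.~Gambino, M.~Hyland and G.~Winskel, \emph{Relative pseudomonads, Kleisli bicategories, and substitution monoidal structures}, Selecta Math. 24 (2018), 2791--2830.

\bibitem[GL12]{GL12} R.~Garner and S.~Lack, \emph{Lex colimits}, J. Pure Appl. Algebra 216 (2012), 1372--1396.

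\bibitem[Joh81]{Joh81} P.~T. Johnstone, \emph{Injective toposes}, in Continuous Lattices, Lecture Notes in Math. 871, Springer, 1981.

\bibitem[Joh82]{Joh82} P.~T. Johnstone, \emph{Stone Spaces}, Cambridge University Press, 1982.

\bibitem[Joh02]{Joh02} P.~T. Johnstone, \emph{Sketches of an Elephant}, Oxford University Press, 2002.

\bibitem[Lur18]{Lur18} J.~Lurie, \emph{Ultracategories}, preprint, 2018.

\bibitem[Mak87]{Mak87} M.~Makkai, \emph{Stone duality for first order logic}, Adv. Math. 65 (1987), 97--170.

\bibitem[MM92]{MM92} S.~Mac Lane and I.~Moerdijk, \emph{Sheaves in Geometry and Logic}, Springer, 1992.

\end{thebibliography}

\end{document}
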